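\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Spiraling profiles by conformal gluing]{Spiraling profiles of competition-diffusion systems by conformal gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Terracini, Verzini and Zilio on planar segregated states with asymmetric competition: the interfaces are finitely many analytic curves, which reach finitely many multiple points along logarithmic spirals. A topological argument shows that the singular set has zero harmonic measure. Each nodal domain is then a conformal polygon, and gluing the corners of these polygons produces the multiple points together with an exact normal form around them. No monotonicity formula, blow-up or decay estimate is needed.
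\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the free boundary between strongly competing species in the plane, when the competition rates are not symmetric. Terracini, Verzini and Zilio \cite{TVZ} discovered that the interfaces may spiral around the multiple points, and proved that these points are nevertheless isolated and of finite order. We give a short proof of their theorem, based on classical function theory and plane topology.

The problem originates in the Lotka-Volterra system
\[
-\Delta u_i=-\beta u_i\sum_{j\ne i}a_{ij}u_j\ \text{ in }\Omega,
\qquad u_i=\varphi_i\ \text{ on }\partial\Omega,\qquad i=1,\dots,k,
\]
with $\beta$ large. We identify $\R^2$ with $\C$ and keep the hypotheses of \cite{TVZ}:
\begin{itemize}
\item[(A1)] $\Omega\subset\C$ is a bounded, simply connected domain of class $C^{1,\sigma}$, $\sigma>0$;
\item[(A2)] $a_{ij}>0$ for $i\ne j$;
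\item[(A3)] the $\varphi_i$ are Lipschitz and non-negative, and $\varphi_i\varphi_j\equiv0$ for $i\neq j$;
\item[(A4)] $\liminf_{x\to x_0}\varphi(x)/|x-x_0|>0$ at each zero $x_0$ of $\varphi=\sum_i\varphi_i$.
\end{itemize}
Write $c_{ij}=a_{ij}/a_{ji}$ and $\widehat u_i=u_i-\sum_{j\ne i}c_{ij}u_j$. Conti, Terracini and Verzini \cite{CTV1} showed that, as $\beta\to+\infty$, non-negative solutions converge along subsequences to elements of
\[
\Scal=\left\{U=(u_1,\dots,u_k)\in (H^1(\Omega))^k:
\begin{array}{l}
u_i\ge0,\ u_i=\varphi_i\text{ on }\partial\Omega\\
u_iu_j=0\text{ for }i\ne j\\
\Delta u_i\ge0,\ \Delta\widehat u_i\le0
\end{array}\right\}.
\]
Every $U\in\Scal$ is continuous in $\overline\Omega$ (Lemma \ref{lem:cont}). Its \emph{nodal domains} are the connected components of the sets $\{x\in\Omega:u_i(x)>0\}$. The \emph{multiplicity} $m(x)$ of $x\in\overline\Omega$ is the number of indices $i$ such that $x\in\overline{\{u_i>0\}}$. The nodal set, its regular part and its singular part are
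\[
\Zcal=\{x\in\Omega:U(x)=0\},\qquad \Zcal_2=\{x\in\Zcal:m(x)=2\},\qquad \Wcal=\Zcal\setminus\Zcal_2 .
\]

When $a_{ij}=a_{ji}$, these sets have been studied in every dimension \cite{CTV2,CKL,TT}. In the plane the interfaces then meet at equal angles, and the Hopf differential is available as a tool \cite{LMNS}. For general coefficients the result is the following one, which is Theorem 1.5 of \cite{TVZ} with a sharper remainder.

\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A4)} and let $U\in\Scal$. Then:
\begin{enumerate}
\item $\Zcal_2$ is a finite union of analytic curves, relatively open in $\Zcal$;
\item $\Wcal$ is a finite subset of $\Omega$;
\item every point of $\partial\Omega$ has multiplicity $1$ or $2$.
\end{enumerate}
Moreover, let $x_0\in\Wcal$ lie on the boundary of exactly $h$ nodal domains. Then $h\ge m(x_0)\ge3$, and $h$ arcs of $\Zcal$ cut a neighbourhood of $x_0$ into $h$ sectors. Let $u_{i_1},\dots,u_{i_h}$ be the densities which occupy them, in counterclockwise order. With $i_{h+1}=i_1$, put
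\begin{equation}\label{eq:const}
\begin{gathered}
\lambda_l=c_{i_li_{l+1}},\qquad b_l=(-1)^{l-1}\lambda_1\cdots\lambda_{l-1},\\
\alpha=\frac{\log(\lambda_1\cdots\lambda_h)}{2\pi},\qquad \nu=\frac h2+\frac{2\alpha^2}{h},
\end{gathered}
\end{equation}
and let $\Ucal=b_lu_{i_l}$ on the closure of the $l$-th sector. In suitably rotated polar coordinates about $x_0$, with $\vartheta$ continuous off the arc between the last sector and the first,
\begin{equation}\label{eq:exp}
\Ucal=A\,r^\nu\cos\Big(\frac h2\vartheta-\alpha\log r\Big)+O(r^{\nu+1})\qquad\text{as }r\to0,
\end{equation}
where $A=C\exp\big(\alpha\vartheta-\frac{2\alpha^2}{h}\log r\big)$ stays between two positive constants. If $\alpha\ne0$, the arcs are asymptotic to $h$ equally spaced logarithmic spirals.
\end{theorem}

\begin{remark}
In \cite[Section 2]{TVZ} each nodal domain is relabelled as a separate density. With this convention $h=m(x_0)$, which is how the theorem is stated there. The convention is needed for the equality. For instance, let $a_{ij}\equiv1$ and split $|\im z^2|$ among three species, one of which occupies two opposite quadrants; then $m(0)=3$ and $h=4$.
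\end{remark}

\begin{remark}
The expansion \eqref{eq:exp} comes from an identity: in a suitable conformal coordinate $\zeta$ centred at $x_0$, we have exactly $\Ucal=\im\zeta^{h/2-\iu\alpha}$ (Proposition \ref{prop:normal}).
\end{remark}

Later work on asymmetric competition deals with rotating waves \cite{STVZ,SVZ}, uniform estimates \cite{Zh} and the construction of solutions near segregated profiles \cite{LT}. The only earlier proof of Theorem \ref{thm:main} that we know is the original one. It starts from the Lipschitz continuity of $U$ and the vanishing of $\nabla U$ on $\Wcal$. The expansion is obtained from a Fourier series on a half-plane, whose growing modes are excluded by an Alt-Caffarelli-Friedman type inequality and by iterated decay estimates. Singular continua are then ruled out in two separate cases, one of which rests on the regularity theory of \cite{CKL,TT}. We use none of these ingredients, and we need no distinction between even and odd $h$.

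Several ideas below are borrowed. The weighted sum $\Ucal$, the splitting into nodal domains and the use of the maximum principle inside Jordan curves are taken from \cite[Section 2]{TVZ}; we reprove what we need. Section \ref{sec:null} adapts a known principle: harmonic measure lives on accessible points, and plane topology limits how several domains can share such points. See Bishop \cite{Bi} and Eremenko, Fuglede and Sodin \cite{EFS}, and Tsirelson \cite{Ts} for higher dimensions. To our recollection, Eremenko \cite{Er} already used this principle for the symmetric inequalities, which occur in value distribution theory. Finally, it is classical that sectors glued by dilations are uniformized by a complex power; see for instance \cite{CT}. Our contribution is to show that these ideas, with a short argument at $\partial\Omega$, give the whole theorem.

After a reduction in Section \ref{sec:red}, we show in Section \ref{sec:null} that $\Wcal$ has zero harmonic measure in each nodal domain. In Section \ref{sec:poly} we deduce that the Riemann map turns each nodal domain into a polygon with finitely many corners. In Section \ref{sec:glue} we glue the corners into punctured disks, and the removable singularity theorem fills in the punctures. These are the points of $\Wcal$.

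\subsubsection*{Notation and standard facts}
We write $\D$ for the unit disk, $B_r(x)$ for other disks and $\iu$ for the imaginary unit. Besides textbook complex analysis, we use the following facts.
\begin{itemize}
\item A continuous non-negative function which is harmonic where it is positive is subharmonic, by the local sub-mean value property.
\item (Kellogg) Under (A1), a conformal map of $\D$ onto $\Omega$ extends to a $C^1$ diffeomorphism of the closures \cite[Theorem 3.5]{Po}.
\item (Fatou) A bounded holomorphic function on $\D$ has radial limits almost everywhere.
\item (Theta curves) If three Jordan arcs have the same two endpoints and are otherwise disjoint, then one of them lies, endpoints excepted, inside the Jordan curve formed by the other two \cite[Lemma 64.1]{Mu}.
\end{itemize}

\section{Preliminary reduction}\label{sec:red}

We first pass to the following setting.

\medskip
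\noindent\textbf{Assumption} (R).
\begin{itemize}
\item $\Omega$ is the unit disk and $k\ge2$;
\item $u_i\in C(\overline\Omega)$, $u_i\ge0$, $u_iu_j=0$ for $i\ne j$, and the traces $\varphi_i$ satisfy (A4);
\item each $D_i=\{x\in\Omega:u_i(x)>0\}$ is non-empty and connected;
\item for some constants $c_{ij}=1/c_{ji}>0$, the measures $\mu_i=\Delta u_i$ satisfy
\begin{equation}\label{eq:mu}
0\le\mu_i\le\sum_{j\ne i}c_{ij}\mu_j\qquad\text{in }\Omega.
\end{equation}
\end{itemize}

\begin{proposition}\label{prop:red}
It suffices to prove the conclusions of Theorem \ref{thm:main} under \textup{(R)}.
\end{proposition}

The only a priori regularity that we need is continuity.

\begin{lemma}\label{lem:cont}
Every $U\in\Scal$ has a representative which is continuous in $\overline\Omega$.
\end{lemma}

\begin{proof}
Let $P$ denote harmonic extension. Since $u_i=(\widehat u_i)^+$ almost everywhere, the weak maximum principle gives $(P\widehat\varphi_i)^+\le u_i\le P\varphi_i$. Thus $u_i$ is bounded and attains its trace continuously.

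For $x\in\Omega$, define $u_i(x)$ as the limit of the averages of $u_i$ on $B_r(x)$. Then the subharmonic function $u_i$ is upper semicontinuous, and the superharmonic function $\widehat u_i$ is lower semicontinuous. The averages of $u_i-u_i(x)$ tend to zero by definition, and those of its positive part by semicontinuity. So every $x$ is a Lebesgue point of $U$. Hence $u_i=(\widehat u_i)^+$ everywhere, and $u_i$ is lower semicontinuous as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
Any $U\in\Scal$ satisfies \eqref{eq:mu}, which is conformally invariant. By Kellogg's theorem we may map $\Omega$ onto the unit disk, preserving continuity and (A4). By \eqref{eq:mu}, $u_i$ is harmonic in any open set where the other densities vanish. In particular it is harmonic in $\{u_i>0\}$, and by the strong maximum principle no point of $\Zcal$ has multiplicity $1$.

By (A4) the set $\{\varphi>0\}$ has finitely many components. Each of them borders exactly one nodal domain, and by the maximum principle each nodal domain borders one of them. So there are finitely many nodal domains. If there is only one, its density is harmonic and positive in $\Omega$, and the theorem is trivial.

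Otherwise, take as new densities the restrictions of the $u_i$ to the nodal domains, extended by zero. They are continuous and subharmonic, and the old $\mu_i$ is the sum of the new measures of species $i$. So \eqref{eq:mu} persists if we keep the coefficient $c_{ij}$ between domains of species $i\neq j$, and use the coefficient $1$ within a species. Thus (R) holds.

Suppose that the conclusions hold for the new densities, whose multiplicity we call $m'$. Then $1\le m\le m'$ in $\overline\Omega$, so $2\le m\le m'$ on $\Zcal$. Therefore $\Wcal$ is contained in the new singular set, $m\ge3$ on $\Wcal$, and adjacent sectors belong to different species. The old regular part is the new one together with finitely many points where $m=2<m'$. Near such a point \eqref{eq:mu} shows that $\Zcal$ is the zero set of a non-constant harmonic function $u_i-c_{ij}u_j$, hence a finite union of analytic curves. All the conclusions for $U$ follow.
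\end{proof}

From now on we assume (R). For $i\ne j$ let $\Gamma_{ij}=\Zcal_2\cap\overline{D_i}\cap\overline{D_j}$, so that $\Zcal_2$ is the disjoint union of the $\Gamma_{ij}$ with $i<j$. We record what the maximum principle says about these sets.

\begin{lemma}\label{lem:max}
Let $G\subset\Omega$ be a domain which meets $D_i$, and let $j\neq i$.
\begin{enumerate}
\item If $u_l=0$ on $\partial G$ for all $l\ne i$, then $G\subset D_i$.
\item If $u_l=0$ on $\partial G$ for all $l\ne i,j$, then $u_i-c_{ij}u_j$ is harmonic in $G$, and $G\subset D_i\cup\Gamma_{ij}\cup D_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
A density which vanishes on $\partial G$ vanishes in $G$, being subharmonic. In the first case \eqref{eq:mu} shows that $u_i$ is harmonic in $G$, hence positive. In the second it gives $\mu_i\le c_{ij}\mu_j\le c_{ij}c_{ji}\mu_i=\mu_i$ in $G$. So $u_i-c_{ij}u_j$ is harmonic and not identically zero, and it takes both signs near each of its zeros.
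\end{proof}

\begin{lemma}\label{lem:sectors}
Suppose that a homeomorphism takes a neighbourhood of $p\in\Zcal$ onto a disk, $p$ to its centre, and $\Zcal$ to a union of $n\ge2$ radii. Then the $n$ sectors lie in $n$ different nodal domains.
\end{lemma}

\begin{proof}
If two sectors lie in the connected set $D_i$, there is a Jordan curve in $D_i\cup\{p\}$ which leaves $p$ radially through one of them and returns radially through the other. There are points of $\Zcal$ on both sides of this curve. But its interior lies in $D_i$, by Lemma \ref{lem:max}.
\end{proof}

\begin{corollary}\label{cor:reg}
Each $D_i$ is simply connected. Near any $p\in\Gamma_{ij}$, the set $\Zcal$ coincides with $\Gamma_{ij}$ and is an analytic arc, with $D_i$ on one side and $D_j$ on the other. On this arc the one-sided gradients satisfy $|\nabla u_i|=c_{ij}|\nabla u_j|>0$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:max}, $D_i$ contains the interior of each Jordan curve in $D_i$. By the same lemma, near $p$ both $\Zcal$ and $\Gamma_{ij}$ equal the zero set of the harmonic function $u_i-c_{ij}u_j$. If its gradient vanished at $p$, there would be at least four sectors in only two nodal domains, against Lemma \ref{lem:sectors}.
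\end{proof}

\section{The singular set has zero harmonic measure}\label{sec:null}

Fix conformal maps $F_i$ of $\D$ onto $D_i$, and write $\psi_i=F_i^{-1}$. The harmonic measure $\omega_i$ on $\partial D_i$ is the image of normalized arc length under the radial limits of $F_i$. If $F_i$ has limit $p$ along a radius, the image of this radius is a Jordan arc from $F_i(0)$ to $p$, which we call a \emph{ray} of $D_i$. Rays of $D_i$ with different endpoints meet only at $F_i(0)$. In this section we prove the following.

\begin{proposition}\label{prop:null}
For every $i$, $\mu_i(\Wcal)=\omega_i(\Wcal)=0$.
\end{proposition}

We first compare the two measures.

\begin{lemma}\label{lem:equiv}
The measure $\omega_i$ has no atoms, and in $\Omega$ it has the same null sets as $\mu_i$.
\end{lemma}

\begin{proof}
Let $g=-\log|\psi_i|$ in $D_i$ and $g=0$ elsewhere. This function is continuous in $\C\setminus\{F_i(0)\}$, and there $\Delta g=2\pi\omega_i$. Indeed, it suffices to take Laplacians in Jensen's formula
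\[
(g(x)+\log\rho)^+=\frac1{2\pi}\int_0^{2\pi}\log|F_i(\rho e^{\iu t})-x|\,dt-\log|F_i(0)-x|
\]
and to let $\rho\uparrow1$. Since $g$ is finite on $\partial D_i$, $\omega_i$ has no atoms.

Neither measure charges $F_i(0)$, so we work in $\Omega\setminus\{F_i(0)\}$. For $N>0$, both functions $(u_i-Ng)^\pm$ are continuous, and harmonic where they are positive. They are therefore subharmonic, and
\[
\mu_i-2\pi N\omega_i=\Delta(u_i-Ng)\le\Delta(u_i-Ng)^+ .
\]
As $N\to\infty$, $(u_i-Ng)^+$ decreases to $0$. So the positive measure on the right tends to zero as a distribution, and its mass on any compact set $K$ tends to zero. Thus $\omega_i(K)=0$ implies $\mu_i(K)=0$. Exchanging $u_i$ and $g$ gives the converse, and we conclude by inner regularity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:null}]
By Lusin's theorem, $\omega_i$ is concentrated on a $\sigma$-compact set $X_i$ of endpoints of rays of $D_i$. By Lemma \ref{lem:equiv}, so is $\mu_i$. By \eqref{eq:mu}, $\mu_i$ is then concentrated on $\bigcup_{j\ne i}(X_i\cap X_j)$. Since there are no atoms, it is enough to show that $\Wcal\cap X_i\cap X_j$ has at most two points.

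Suppose that it has three. Through each of them, a ray of $D_i$ and a ray of $D_j$ form an arc from $F_i(0)$ to $F_j(0)$. One of these three arcs lies inside the Jordan curve formed by the other two, and on that curve all densities but $u_i$ and $u_j$ vanish. By Lemma \ref{lem:max}, one of the three points belongs to $\Gamma_{ij}$, and so not to $\Wcal$.
\end{proof}

\section{Nodal domains are conformal polygons}\label{sec:poly}

Let $E_i$ be the set of $x\in\partial\Omega$ such that $\Omega\cap B_r(x)\subset D_i$ for some $r>0$. These sets are disjoint and open in $\partial\Omega$, their points have multiplicity $1$, and $E_i\supset\{\varphi_i>0\}\ne\emptyset$. By (A4), the set $T=\partial\Omega\setminus\bigcup_iE_i$ is finite. So $E_i$ consists of finitely many open arcs, which we call the \emph{outer sides} of $D_i$. The non-empty sets $\Gamma_{ij}$ are its \emph{inner sides}. We orient every side of $D_i$ so that $D_i$ lies on its left. Our goal is the following description.

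\begin{proposition}\label{prop:poly}\leavevmode
\begin{enumerate}
\item The map $\psi_i$ extends conformally across each point of each side of $D_i$. It maps the sides homeomorphically onto disjoint open arcs, which cover $\partial\D$ except for finitely many points, called the \emph{corners} of $D_i$. No cluster value of $F_i$ at a corner lies on a side of $D_i$.
\item Let an outer side $\gamma$ of $D_i$ end at $x_0\in T$, where an outer side $\gamma'$ of $D_j$ begins. Then $i\ne j$ and $m(x_0)=2$. In the cyclic order given by \textup{(1)}, $\Gamma_{ij}$ is the side of $D_i$ which follows $\gamma$, and the side of $D_j$ which precedes $\gamma'$. At the two corners so determined, $F_i$ and $F_j$ respectively tend to $x_0$.
\end{enumerate}
\end{proposition}

The linear growth in (A4) is used only in the next lemma.

\begin{lemma}\label{lem:bdry}
In the situation of Proposition \ref{prop:poly}\,\textup{(2)}, $i\ne j$ and $\Gamma_{ij}\ne\emptyset$.
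\end{lemma}

\begin{proof}
Suppose not. We claim that
\[
v=u_i+u_j-\sum_{l\ne i,j}(c_{il}+c_{jl})u_l
\]
is superharmonic. If $i=j$, this is \eqref{eq:mu}. If $i\neq j$ and $\Gamma_{ij}=\emptyset$, then by Proposition \ref{prop:null} $\mu_i$ is concentrated on $\bigcup_{l\ne i,j}\Gamma_{il}$, where $\mu_j$ vanishes. So the term $c_{ij}\mu_j$ may be dropped from \eqref{eq:mu}. The same holds with $i$ and $j$ exchanged, and the claim follows by addition. Hence
\begin{equation}\label{eq:poisson}
v(x)\ge\frac{1-|x|^2}{2\pi}\int_{\partial\Omega}\frac{v(y)}{|y-x|^2}\,ds(y),\qquad x\in\Omega.
\end{equation}
On an arc of $\partial\Omega$ around $x_0$ we have $v(y)\ge\varphi(y)\ge\delta|y-x_0|$, with $\delta>0$. As $x\to x_0$, the integral over this arc tends to $+\infty$ by Fatou's lemma, and the rest stays bounded. So $v>0$ in some $\Omega\cap B_r(x_0)$. This connected set then lies in $D_i\cup D_j$, hence in a single nodal domain, contrary to $x_0\in T$.
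\end{proof}

\begin{remark}
The divergence in \eqref{eq:poisson} also shows that $U$ need not be Lipschitz up to $\partial\Omega$, a property invoked in \cite[Lemmas 1.4 and 2.8]{TVZ}. For an example, take $k=2$ and $\varphi_1(x)=|x-x_0|$ near $x_0$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:poly}]
(1) Near a point $p$ of a side, $D_i$ is exactly one side of an analytic arc, on which $\log|\psi_i|$ vanishes continuously. By Schwarz reflection and Hopf's lemma, $\psi_i$ extends conformally to a neighbourhood of $p$, in which $|\psi_i|<1$ exactly on $D_i$. The inverse of this extension continues $F_i$ across $\psi_i(p)$. Consequently $p$ is the only cluster value of $F_i$ at $\psi_i(p)$, and it is a cluster value at no other point. So $\psi_i$ maps the union of the sides homeomorphically onto an open subset of $\partial\D$, preserving orientation. The rest of $\partial D_i$ lies in $\Wcal\cup T$, which is $\omega_i$-null by Proposition \ref{prop:null} and Lemma \ref{lem:equiv}. Hence this open subset has full measure.

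Next we show that $\Gamma_{ij}$ is connected. For distinct $p,q\in\Gamma_{ij}$, the rays of $D_i$ and $D_j$ to $p$ and $q$ bound a Jordan domain $G$, and $\overline G\cap\partial D_i\subset\Gamma_{ij}$ by Lemma \ref{lem:max}. The radii to $\psi_i(p)$ and $\psi_i(q)$ cut $\D$ into two sectors. Their images under $F_i$ avoid $\partial G$, and $G$ meets $D_i$, so one of the images lies in $G$. Along the circular arc of that sector, all cluster values of $F_i$ belong to $\Gamma_{ij}$. So this arc lies in $\psi_i(\Gamma_{ij})$, and it joins $\psi_i(p)$ to $\psi_i(q)$.

The images of the sides are thus finitely many disjoint open arcs, whose union has full measure. Its complement is therefore finite.

(2) By Lemma \ref{lem:bdry} we can choose $p\in\Gamma_{ij}$. Choose also $a\in\gamma$ and $b\in\gamma'$. The arc of $\partial\Omega$ from $a$ to $b$ through $x_0$, the rays of $D_i$ to $a$ and $p$, and the rays of $D_j$ to $p$ and $b$ bound a Jordan domain $G$. It contains the points of $\Omega$ near any interior point of that arc. Lemma \ref{lem:max} gives $m(x_0)=2$ and
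\begin{equation}\label{eq:G}
\overline G\cap\partial D_i\subset\gamma\cup\{x_0\}\cup\Gamma_{ij}.
\end{equation}
Let $I\subset\partial\D$ be the open counterclockwise arc from $\psi_i(a)$ to $\psi_i(p)$. It contains the corner at which $\gamma$ ends. The image under $F_i$ of the sector over $I$ avoids $\partial G$ and borders $\gamma$ just after $a$, so it lies in $G$. By \eqref{eq:G}, the only sides whose images meet $I$ are $\gamma$ and $\Gamma_{ij}$. So $\Gamma_{ij}$ follows $\gamma$. By \eqref{eq:G} and part (1), the only cluster value of $F_i$ at the corner between them is $x_0$. The same argument applies to $D_j$, with the arc from $\psi_j(p)$ to $\psi_j(b)$.
\end{proof}

\section{A normal form at multiple points}\label{sec:glue}

We call a corner \emph{inner} if the two sides which meet there are inner, and we regard corners of different domains as different. Given $h\ge2$ and $\alpha\in\R$, put $\kappa=h/2-\iu\alpha$. For $\zeta\ne0$ we always use the unique determination of $\log\zeta$ for which
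\[
\Theta(\zeta):=\im(\kappa\log\zeta)=\frac h2\arg\zeta-\alpha\log|\zeta|\in[0,h\pi).
\]
With $\nu$ as in \eqref{eq:const}, we then have
\begin{equation}\label{eq:power}
\zeta^\kappa=|\zeta|^\nu e^{2\alpha\Theta/h}e^{\iu\Theta}.
\end{equation}
The following result will complete the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:normal}
At each inner corner of $D_i$, the map $F_i$ has a limit $x_0\in\Omega$, and $h:=m(x_0)\ge3$. There are distinct indices $i_1,\dots,i_h$ and a conformal coordinate $\zeta$ centred at $x_0$ such that, near $x_0$ and with the constants \eqref{eq:const},
\[
D_{i_l}=\{(l-1)\pi<\Theta(\zeta)<l\pi\},\qquad b_lu_{i_l}=\im\zeta^\kappa\ \text{ in }D_{i_l}.
\]
\end{proposition}

Let $\xi$ be an inner corner of $D_i$, and let $\Gamma_{ij}$ be the side which ends there. The \emph{successor} $\xi'$ of $\xi$ is the corner of $D_j$ at which $\Gamma_{ij}$ begins. Since $D_i$ and $D_j$ orient $\Gamma_{ij}$ in opposite ways, $\xi$ and $\xi'$ correspond to the same end of this curve.

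\begin{lemma}\label{lem:perm}
The map $\xi\mapsto\xi'$ is a permutation of the inner corners.
\end{lemma}

\begin{proof}
If $\xi'$ were not inner, $\Gamma_{ij}$ would follow an outer side of $D_j$. By Proposition \ref{prop:poly}\,(2) it would then precede an outer side of $D_i$, and $\xi$ would not be inner. The map is injective, since $\xi'$ determines the ordered pair $(i,j)$, and there are finitely many corners.
\end{proof}

Each inner corner has a natural chart on $H_\eps=\{w:0<|w|<\eps,\ \im w\ge0\}$, and successive charts are related by a dilation.

\begin{lemma}\label{lem:chart}
For small $\eps$, each inner corner $\xi$ of each $D_i$ has a conformal coordinate $f$, with $f(\xi)=0$, such that $\chi_\xi=F_i\circ f^{-1}$ maps $H_\eps$ continuously and injectively into $\Omega$, and
\begin{equation}\label{eq:chart}
u_i(\chi_\xi(w))=\im w .
\end{equation}
If $\Gamma_{ij}$ is the side which ends at $\xi$, then
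\begin{equation}\label{eq:match}
\chi_\xi(-c_{ij}t)=\chi_{\xi'}(t)\qquad\text{for small }t>0.
\end{equation}
\end{lemma}

\begin{proof}
The function $u_i\circ F_i$ is bounded, positive and harmonic in $\D$, and it vanishes continuously on $\partial\D$ on both sides of $\xi$. Its odd reflection is bounded and harmonic in a punctured neighbourhood of $\xi$, so it is harmonic at $\xi$ too. Write it as $\im f$, with $f$ holomorphic and $f(\xi)=0$. Hopf's lemma gives $f'(\xi)\ne0$. The first assertion now follows from Proposition \ref{prop:poly}\,(1).

Since $f$ preserves orientation, $\chi_\xi$ maps $(-\eps,0)$ onto a final piece of the side which ends at $\xi$, and $(0,\eps)$ onto an initial piece of the side which begins there. So $\chi_\xi([-c_{ij}t,0))$ and $\chi_{\xi'}((0,t])$ are pieces of $\Gamma_{ij}$ which reach the same end, and one contains the other. By \eqref{eq:chart}, $|\nabla u_i(\chi_\xi)|\,|d\chi_\xi/dw|=1$. Hence $\int|\nabla u_i|\,ds=c_{ij}t$ over the first piece, and likewise $\int|\nabla u_j|\,ds=t$ over the second. As $|\nabla u_i|=c_{ij}|\nabla u_j|>0$ on $\Gamma_{ij}$, the two pieces coincide.
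\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:normal}]
By Lemma \ref{lem:perm} the given corner belongs to a cycle $\xi_1,\dots,\xi_h$, with $\xi_{l+1}=\xi_l'$ and $\xi_{h+1}=\xi_1$. For now $h$ denotes the length of this cycle, and clearly $h\ge2$. Let $\xi_l$ be a corner of $D_{i_l}$, write $\chi_l=\chi_{\xi_l}$, and define the constants \eqref{eq:const}. For small $\zeta\ne0$ set
\[
\Psi(\zeta)=\chi_l\big(\zeta^\kappa/b_l\big)\qquad\text{if }(l-1)\pi\le\Theta(\zeta)<l\pi .
\]
This makes sense by \eqref{eq:power}: the map $w=\zeta^\kappa/b_l$ takes the $l$-th spiral sector bijectively onto $\{0\le\arg w<\pi\}$, and $|w|$ is comparable to $|\zeta|^\nu$.

\emph{The map $\Psi$ is holomorphic.} Approach a point $\zeta$ of a spiral with $\Theta\uparrow l\pi$. By \eqref{eq:power} and \eqref{eq:match}, $\Psi$ tends to
\[
\chi_l(-\lambda_lt)=\chi_{l+1}(t),\qquad\text{where }t=\frac{|\zeta|^\nu e^{2\pi\alpha l/h}}{\lambda_1\cdots\lambda_l}.
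\]
For $l<h$ this is the value of $\Psi$ at $\Theta=l\pi$. For $l=h$ the choice of $\alpha$ gives $t=|\zeta|^\nu$, and this is the value of $\Psi$ at $\Theta=0$. So $\Psi$ is continuous in a punctured disk. It is holomorphic off the $h$ spirals, hence also across them by Morera's theorem.

\emph{The map $\Psi$ is injective near $0$.} It suffices to see that the sets $\chi_l(H_\eps\setminus(-\eps,0))$ are disjoint for small $\eps$. The open half-disks correspond to different domains, or to disjoint neighbourhoods of different corners of one domain. The intervals $(0,\eps)$ are mapped into different curves $\Gamma_{ij}$, or to opposite ends of one curve.

Since $\Psi$ is bounded, its singularity at $0$ is removable. The maximum modulus principle gives $x_0:=\Psi(0)\in\Omega$, and injectivity gives $\Psi'(0)\ne0$. So $\zeta=\Psi^{-1}$ is a conformal coordinate in a full neighbourhood of $x_0$, and $F_{i_l}$ tends to $x_0$ at $\xi_l$. By \eqref{eq:chart}, the $l$-th open sector lies in $D_{i_l}$, with $b_lu_{i_l}=\im\zeta^\kappa$ there, while the spirals and $x_0$ lie in $\Zcal$.

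The homeomorphism $\zeta\mapsto\zeta|\zeta|^{-2\iu\alpha/h}$ straightens the spirals into radii. So the indices $i_l$ are distinct by Lemma \ref{lem:sectors}, and $m(x_0)=h$. Finally, if $h=2$, the cluster value $x_0$ at the corner $\xi_1$ would lie on the side $\Gamma_{i_1i_2}$, which Proposition \ref{prop:poly}\,(1) excludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:red} we may assume (R). By Corollary \ref{cor:reg} and Proposition \ref{prop:poly}\,(1), each non-empty $\Gamma_{ij}$ is a single analytic curve, relatively open in $\Zcal$. This is assertion (1). Assertion (3) holds because $m=1$ on each $E_i$ and $m=2$ on $T$.

Let $V\subset\Wcal$ be the finite set of the points $x_0$ given by Proposition \ref{prop:normal}. Every point of $\Omega\cap\partial D_i$ is a cluster value of $F_i$ at some point of $\partial\D$. At a corner which is not inner, $F_i$ tends to a point of $\partial\Omega$, by Proposition \ref{prop:poly}\,(2). Hence $\Omega\cap\partial D_i\subset\Zcal_2\cup V$. Every point of $\Zcal_2\cup V$ has a neighbourhood covered by the sets $\overline{D_j}$. Therefore $\Omega\cap\bigcup_j\overline{D_j}$ is both open and closed in $\Omega$, and equals $\Omega$. It follows that $\Zcal=\Zcal_2\cup V$. So $\Wcal=V$, which proves (2).

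It remains to write the normal form at $x_0\in\Wcal$ in polar coordinates $x=x_0+re^{\iu(\vartheta+\vartheta_0)}$. Fix $q\in\C$ with $e^q=\zeta'(x_0)$. Since $\im(\iu\kappa)=h/2\neq0$, we can choose $\vartheta_0\in\R$ and $C>0$ such that $\kappa(q+\iu\vartheta_0)=\log C+\iu\pi/2$. Choose the determination of $\vartheta$ for which
\[
\log\zeta=q+\iu\vartheta_0+\log r+\iu\vartheta+O(r);
\]
it is continuous off the arc $\{\Theta=0\}$. Then
\[
\tau:=\frac h2\vartheta-\alpha\log r=\Theta-\frac\pi2+O(r)
\]
is bounded, and
\[
\Ucal=\im\zeta^\kappa=Ce^{2\alpha\tau/h}\,r^\nu\big(\cos\tau+O(r)\big).
\]
This is \eqref{eq:exp}, and $A=Ce^{2\alpha\tau/h}$ stays between two positive constants. The $h$ arcs of $\Zcal$ satisfy $\tau=(l-\frac12)\pi+O(r)$, $l=0,\dots,h-1$, which is the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} C.~J. Bishop, A characterization of Poissonian domains, \emph{Ark. Mat.} 29 (1991), 1--24.

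\bibitem{CKL} L.~A. Caffarelli, A.~L. Karakhanyan and F.-H. Lin, The geometry of solutions to a segregation problem for nondivergence systems, \emph{J. Fixed Point Theory Appl.} 5 (2009), 319--351.

\bibitem{CT} A. Ch\'eritat and G. Tahar, Similarity surfaces, connections, and the measurable Riemann mapping theorem, arXiv:2212.12614.

\bibitem{CTV1} M. Conti, S. Terracini and G. Verzini, Asymptotic estimates for the spatial segregation of competitive systems, \emph{Adv. Math.} 195 (2005), 524--560.

\bibitem{CTV2} M. Conti, S. Terracini and G. Verzini, A variational problem for the spatial segregation of reaction-diffusion systems, \emph{Indiana Univ. Math. J.} 54 (2005), 779--815.

\bibitem{Er} A.~E. Eremenko, A new proof of Drasin's theorem on meromorphic functions of finite order with maximal deficiency sum, I and II; Part I in \emph{J. Soviet Math.} 52 (1990), 3522--3529.

\bibitem{EFS} A. Eremenko, B. Fuglede and M. Sodin, On the Riesz charge of the lower envelope of $\delta$-subharmonic functions, \emph{Potential Anal.} 1 (1992), 191--204.

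\bibitem{LMNS} F. Lanzara, E. Montefusco, V. Nesi and E. Spadaro, Generic configurations in 2D strongly competing systems, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}, published online.

\bibitem{LT} Z. Li and S. Terracini, Multiple positive solutions near segregated profiles in Lotka-Volterra competition systems with asymmetric interactions, arXiv:2611.33975.

\bibitem{Mu} J.~R. Munkres, \emph{Topology}, 2nd ed., Prentice Hall, 2000.

\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{STVZ} A. Salort, S. Terracini, G. Verzini and A. Zilio, Rotating spirals in segregated reaction-diffusion systems, \emph{Anal. PDE} 18 (2025), 549--590.

\bibitem{SVZ} G. Spadaro, G. Verzini and A. Zilio, Selection of the angular speed of rotating waves in segregated reaction-diffusion systems with asymmetric competition, arXiv:2606.28203.

\bibitem{TT} H. Tavares and S. Terracini, Regularity of the nodal set of segregated critical configurations under a weak reflection law, \emph{Calc. Var. Partial Differential Equations} 45 (2012), 273--317.

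\bibitem{TVZ} S. Terracini, G. Verzini and A. Zilio, Spiraling asymptotic profiles of competition-diffusion systems, \emph{Comm. Pure Appl. Math.} 72 (2019), 2578--2620. We refer to the version arXiv:1707.01051.

\bibitem{Ts} B. Tsirelson, Triple points: from non-Brownian filtrations to harmonic measures, \emph{Geom. Funct. Anal.} 7 (1997), 1096--1142.

\bibitem{Zh} Z. Zhang, Optimal uniform regularity and asymptotic behavior of solutions to Lotka-Volterra type systems with strong competition and asymmetric coefficients, arXiv:2511.12401.

\end{thebibliography}

\end{document}
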